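# A short proof of the reduction principle for Caffarelli–Kohn–Nirenberg inequalities in rearrangement-invariant spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martín and Ortiz proved that, for $b\ge0$ and $a\le b$, the inequality $\||x|^{-b}f\|_Y\le K\||x|^{-a}\nabla f\|_X$ between rearrangement-invariant spaces is equivalent to the boundedness of a one-dimensional Hardy operator. We give a short elementary proof, based on one average over rotations and one over translations. It uses no relative rearrangements, coarea formula or isoperimetric theorem. We also answer their question about $b<0$: the equivalence remains true when $a<b$ and fails when $a=b$, where we find the correct criterion.

## 1. Introduction

Let $n\ge2$. Let $X,Y$ be rearrangement-invariant (r.i.) Banach function spaces on $\mathbb R^n$, with representation spaces $\overline X,\overline Y$ on $(0,\infty)$. For real $a,b$, consider the inequality

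$$
\big\||x|^{-b}f\big\|_Y\le K\big\||x|^{-a}\nabla f\big\|_X,\qquad f\in C_c^\infty(\mathbb R^n), \tag{1}
$$

and the operator

$$
H_{a,b}h(t)=t^{-b/n}\int_t^\infty h(s)\,s^{(a+1)/n-1}\,ds,\qquad h\ge0 .
$$

We write $\|H_{a,b}\|\in[0,\infty]$ for its norm from $\overline X$ to $\overline Y$.

**Theorem 1** (Martín–Ortiz [MO, Theorem 3.3]). *Let $b\ge0$ and $a\le b$. Then (1) holds for some $K$ if and only if $\|H_{a,b}\|<\infty$. In that case $t^{-b/n}\chi_{(0,1)}\in\overline Y$, or equivalently $|x|^{-b}\chi_{\{|x|<1\}}\in Y$. Moreover, $b<n$ and $a\le n-1$.*

### Previous results

For Lebesgue spaces, (1) is due to Caffarelli, Kohn and Nirenberg [CKN]. For $a=b=0$, the reduction to a Hardy operator is well known; see [EKP, MMP, Mi].

To our knowledge, the only proof of Theorem 1 is the one in [MO]. It moves a power weight onto $f$, which produces a zeroth-order term in the gradient. That term is controlled by means of:

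- the theory of relative rearrangements [Rak], supplemented by sum and product rules;
- a weighted coarea formula;
- the sharp weighted isoperimetric inequality of [ABCMP];
- a differential inequality, with a logarithmic estimate for its integrating factor.

A shorter argument is given in [MO, Proposition 3.6], but it assumes a weighted Hardy inequality in $X$. That assumption fails in some cases covered by the theorem.

### What is new

We prove all of Theorem 1 without any of these four tools. The main observation is that the missing Hardy inequality holds **in every r.i. space and for every power weight, once the spherical mean is subtracted** (Lemma 3). The spherical mean itself is radial, so $H_{a,b}$ controls it directly. What remains is a Sobolev estimate with a nondecreasing weight, which we prove from the fundamental theorem of calculus (Lemma 4). There is no case distinction in $a$ or $b$.

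The hypothesis $b\ge0$ enters at just one point. This also lets us settle the case $b<0$, which is left open in [MO, Section 1].

**Theorem 2.** *Let $b<0$.*

1. *If $a<b$, then (1) holds if and only if $\|H_{a,b}\|<\infty$.*
2. *If $a=b$, then (1) holds if and only if $\|H_{0,0}\|<\infty$. For $X=L^n$ and $Y=L^\infty$, inequality (1) fails although $\|H_{a,a}\|<\infty$.*

Since (1) forces $a\le b$ (see [MO, Proposition 3.4], or (9) below), the two theorems characterize (1) for all real $a,b$. Sections 2–4 contain the complete proof of Theorem 1. Section 5 is needed only for Theorem 2.

Our constants are not sharp. We do not reprove the separate result [MO, Proposition 3.8], which compares the optimal constants for general and radial functions.

### Sources of the ideas

Splitting off the spherical mean is a classical device for Lebesgue norms; see [CKN, Rab]. Truncation between levels is Maz'ya's method [Ma], and choosing the levels from the decreasing rearrangement follows [T, MMP]. Averaging over translations is the idea of Coulhon and Saloff-Coste [CS]; to accommodate the weight, we use only translations that move a point away from the origin. Moving the weight onto the function is as in [MO], and so are the test functions used for necessity and for the last assertions of Theorem 1.

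## 2. Notation and two standard facts

Functions are real-valued, and $\omega$ is the volume of the unit ball. The letter $C$ denotes positive constants depending only on $n$ and the exponents of the weights. The decreasing rearrangement of $u$ is

$$u^*(t)=\inf\{\lambda\ge0:|\{|u|>\lambda\}|\le t\}.$$

We use r.i. spaces in the sense of [BS], as does [MO]. Their norms are monotone, have the Fatou property, and are finite on indicators of sets of finite measure. Their elements are integrable on such sets. We have $\|G\|_X=\|h\|_{\overline X}$ whenever $G$ and $h$ are equimeasurable, for example when $G(x)=h(\omega|x|^n)$.

Both facts that we need say that averaging does not increase the norm.

**(M) Minkowski's inequality.** If $F_\theta(x)\ge0$ is jointly measurable, $\mu$ is a probability measure, and $\|F_\theta\|_X\le M$ for all $\theta$, then $\|\int F_\theta\,d\mu(\theta)\|_X\le M$. The same holds in $\overline X$.

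This follows from Tonelli's theorem and $X=X''$ [BS, Chapter 1, Theorem 2.7].

**(A) Averaging over disjoint sets.** For $k\in\mathbb Z$ put $I_k=[2^{k+1},2^{k+2})$. If $0\le G\in X$ and the sets $S_k\subset\mathbb R^n$ are disjoint, with $|S_k|\le|I_k|=2^{k+1}$, then

$$
\Big\|\sum_k\Big(2^{-k-1}\int_{S_k}G\Big)\chi_{I_k}\Big\|_{\overline X}\le\|G\|_X .
$$

Indeed, the sum defines a linear map $G\mapsto TG$ that contracts the $L^1$ and $L^\infty$ norms. Since $\int_0^tG^*=\inf_{G=G_0+G_1}(\|G_0\|_1+t\|G_1\|_\infty)$, we get $\int_0^t(TG)^*\le\int_0^tG^*$ for all $t$. The Hardy–Littlewood–Pólya principle then gives the norm inequality [BS, Chapter 2, Theorems 6.2 and 4.6].

## 3. Two lemmas

For $f\in C_c^\infty(\mathbb R^n)$, define the spherical mean

$$f_0(x)=\int_{SO(n)}f(Qx)\,dQ,$$

where $dQ$ is the Haar probability measure. Then $f_0\in C_c^\infty(\mathbb R^n)$, and $f_0$ is radial because $n\ge2$.

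**Lemma 3** (rotations). *Let $a\in\mathbb R$ and $g=|x|^{-a}|\nabla f|$. Then*

$$
\big\||x|^{-a}\nabla f_0\big\|_X\le\|g\|_X,\qquad
\big\||x|^{-a-1}(f-f_0)\big\|_X\le\pi\|g\|_X .
$$

*Proof.* Rotations preserve the norm of $X$. Hence the first inequality follows from (M) and the bound $|x|^{-a}|\nabla f_0(x)|\le\int g(Qx)\,dQ$.

Fix $Q\in SO(n)$. It is a product of rotations in mutually orthogonal planes, through angles in $[-\pi,\pi]$. Multiplying the angles by $s\in[0,1]$ gives a path of rotations $Q_s$ from the identity to $Q$, with $|\frac d{ds}Q_sx|\le\pi|x|$. Therefore

$$
|x|^{-a-1}|f(x)-f(Qx)|\le\pi\int_0^1g(Q_sx)\,ds .
$$

By (M), the left side has norm at most $\pi\|g\|_X$. Average over $Q$ and apply (M) again. ∎

**Lemma 4** (translations). *Let $\delta\ge0$. Let $u\in C^1(\mathbb R^n\setminus\{0\})$ vanish outside a bounded set, and suppose that $G=|x|^\delta|\nabla u|\in X$. Then there is $h\ge0$ such that*

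$$\|h\|_{\overline X}\le\|G\|_X\qquad\text{and}\qquad u^*\le C\,H_{-\delta,0}h .$$

*Proof.* For $k\in\mathbb Z$ put

$$
\lambda_k=u^*(2^k),\qquad S_k=\{\lambda_{k+1}<|u|<\lambda_k\},\qquad m_k=2^{-k-1}\int_{S_k}G .
$$

The numbers $\lambda_k$ are finite and nonincreasing, and they vanish for large $k$. By the definition of $u^*$,

$$|\{|u|>\lambda_k\}|\le2^k\le|\{|u|\ge\lambda_k\}| .$$

The sets $S_k$ are disjoint and $|S_k|\le2^{k+1}$. By (A), the function $h=\sum_km_k\chi_{I_k}$ satisfies $\|h\|_{\overline X}\le\|G\|_X$. We claim that

$$
\lambda_k-\lambda_{k+1}\le C\,2^{k(1-\delta)/n}m_k . \tag{2}
$$

This proves the lemma: for $2^j\le t<2^{j+1}$, it gives

$$
u^*(t)\le\sum_{k\ge j}(\lambda_k-\lambda_{k+1})
\le C\sum_{k\ge j}\int_{I_k}h(s)s^{(1-\delta)/n-1}\,ds\le C\,H_{-\delta,0}h(t).
$$

To prove (2), assume $\lambda_k>\lambda_{k+1}$. Let $B$ be the ball centered at $0$ of measure $2^{k+3}$, and let $R$ be its radius. Fix $x\ne0$ in the set $D=\{|u|\ge\lambda_k\}$.

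The half-ball $\{z\in B:z\cdot x\ge0\}$ has measure $2^{k+2}$, while $|\{|u|>\lambda_{k+1}\}|\le2^{k+1}$. So the points $z\in B$ satisfying

$$z\cdot x\ge0\qquad\text{and}\qquad|u(x+z)|\le\lambda_{k+1}$$

form a set of measure at least $2^{k+1}$. For each such $z$, the segment from $x$ to $x+z$ lies in $\{y:|y|\ge|x|\}$. By continuity, it contains an open subsegment lying in $S_k$, at whose endpoints $|u|$ equals $\lambda_k$ and $\lambda_{k+1}$. Since $\delta\ge0$, it follows that

$$
|x|^\delta(\lambda_k-\lambda_{k+1})\le R\int_0^1(G\chi_{S_k})(x+sz)\,ds .
$$

Integrate over these $z$, and then over $x\in D$. Tonelli's theorem gives

$$
2^{k+1}(\lambda_k-\lambda_{k+1})\int_D|x|^\delta dx
\le R\int_B\int_0^1\int_{\mathbb R^n}(G\chi_{S_k})(x+sz)\,dx\,ds\,dz
=R\,|B|\,2^{k+1}m_k .
$$

Since $|D|\ge2^k$, the part of $D$ where $\omega|x|^n\ge2^{k-1}$ has measure at least $2^{k-1}$. Thus $\int_D|x|^\delta dx\ge2^{k-1}(2^{k-1}/\omega)^{\delta/n}$. Substituting $|B|=2^{k+3}$ and $R=(2^{k+3}/\omega)^{1/n}$ gives (2). ∎

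## 4. Proof of Theorem 1

Put $\delta=b-a\ge0$ and $c=\omega^{(\delta-1)/n}/n$. For $h\ge0$, the substitution $s=\omega r^n$ gives

$$
|x|^{-b}\int_{|x|}^\infty r^ah(\omega r^n)\,dr=c\,(H_{a,b}h)(\omega|x|^n). \tag{3}
$$

**Sufficiency.** Let $f\in C_c^\infty(\mathbb R^n)$. We may assume that $g=|x|^{-a}|\nabla f|\in X$.

Write $f_0(x)=F(|x|)$ and define $h_0$ by $h_0(\omega r^n)=r^{-a}|F'(r)|$. Lemma 3 gives $\|h_0\|_{\overline X}\le\|g\|_X$. Since $|F(r)|\le\int_r^\infty|F'|$, identity (3) yields

$$
\big\||x|^{-b}f_0\big\|_Y\le c\,\|H_{a,b}\|\,\|g\|_X . \tag{4}
$$

The remainder $u=|x|^{-b}(f-f_0)$ satisfies

$$
|x|^\delta|\nabla u|\le g+|x|^{-a}|\nabla f_0|+|b|\,|x|^{-a-1}|f-f_0| .
$$

By Lemma 3, the right side has norm at most $(2+\pi|b|)\|g\|_X$. Lemma 4 therefore gives

$$
\big\||x|^{-b}(f-f_0)\big\|_Y=\|u^*\|_{\overline Y}\le C\,\|H_{-\delta,0}\|\,\|g\|_X . \tag{5}
$$

Finally,

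$$
H_{a,b}h(t)=\int_t^\infty\Big(\frac st\Big)^{b/n}h(s)\,s^{(1-\delta)/n-1}\,ds . \tag{6}
$$

Since $b\ge0$, this shows that $\|H_{-\delta,0}\|\le\|H_{a,b}\|$. This is the only use of the sign of $b$. Adding (4) and (5) proves (1), with $K\le C\|H_{a,b}\|$.

**Necessity.** Assume (1). For $0\le h\in C_c^\infty(0,\infty)$, put $f(x)=\int_{|x|}^\infty r^ah(\omega r^n)\,dr$. This function is constant near $0$, belongs to $C_c^\infty(\mathbb R^n)$, and satisfies $|x|^{-a}|\nabla f|=h(\omega|x|^n)$. By (1) and (3),

$$
\|H_{a,b}h\|_{\overline Y}\le (K/c)\,\|h\|_{\overline X}. \tag{7}
$$

Next let $h\ge0$ be bounded, with compact support in $(0,\infty)$. For small $\varepsilon$, its mollifications satisfy $\|h_\varepsilon\|_{\overline X}\le\|h\|_{\overline X}$ by (M). They converge to $h$ in $L^1$ and are supported in a fixed compact subset of $(0,\infty)$, so $H_{a,b}h_\varepsilon\to H_{a,b}h$ pointwise. The Fatou property gives (7) for $h$. For general $h\ge0$, apply this to $\min\{h,j\}\chi_{(1/j,j)}\uparrow h$ and use the Fatou property again.

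**The remaining assertions.** For $R\ge1$, take $h=\chi_{(R,R+1)}$ in (7). This gives

$$
\big\|t^{-b/n}\chi_{(0,1)}\big\|_{\overline Y}\int_R^{R+1}s^{(a+1)/n-1}\,ds\le (K/c)\,\|\chi_{(0,1)}\|_{\overline X}.
$$

Hence $t^{-b/n}\chi_{(0,1)}\in\overline Y$, and integrability on $(0,1)$ forces $b<n$. Letting $R\to\infty$ gives $a\le n-1$.

Under the substitution $t=\omega|x|^n$, the function $\omega^{b/n}t^{-b/n}\chi_{(0,1)}$ differs from $|x|^{-b}\chi_{\{|x|<1\}}$ by a bounded function with bounded support. The two membership conditions are therefore equivalent. This completes the proof of Theorem 1. ∎

## 5. The case $b<0$: proof of Theorem 2

The necessity argument and formulas (4)–(6) hold for all real $a\le b$.

### The case $a<b$

Only sufficiency remains to be proved. Assume $\|H_{a,b}\|<\infty$, and let $f,g$ be as in Section 4. Put

$$v=|x|^{-a}(f-f_0),\qquad G=|\nabla v|+|v|/|x| .$$

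Lemma 3 gives $\|G\|_X\le C\|g\|_X$. In view of (4), it suffices to prove

$$
\big\||x|^{-\delta}v\big\|_Y\le C\,\|H_{a,b}\|\,\|G\|_X,\qquad\text{where }\delta=b-a>0. \tag{8}
$$

We do this by applying (2) on dyadic annuli.

Choose $0\le\psi\in C_c^\infty(\frac12,2)$ with $\sum_{j\in\mathbb Z}\psi(2^{-j}t)=1$ for $t>0$. Put $v_j=\psi(2^{-j}\omega|x|^n)\,v$. Then $|\nabla v_j|\le CG$, and $v_j$ is supported in

$$A_j=\{2^{j-1}<\omega|x|^n<2^{j+1}\}.$$

In particular, $v_j^*(2^{j+1})=0$. For $k\le j$ put

$$
E_{j,k}=\{|v_j|>v_j^*(2^{k+1})\},\qquad m_{j,k}=2^{-k-1}\int_{E_{j,k}}G .
$$

Then $E_{j,k}\subset A_j$ and $|E_{j,k}|\le2^{k+1}$. Use the layer-cake formula, and then apply (2) to $v_j$ with weight exponent $0$. This gives

$$
|v_j|\le\sum_{k\le j}\big(v_j^*(2^k)-v_j^*(2^{k+1})\big)\chi_{E_{j,k}}
\le C\sum_{k\le j}2^{k/n}m_{j,k}\,\chi_{E_{j,k}} .
$$

On $A_j$ we have $|x|^{-\delta}\le C2^{-j\delta/n}$. Sum over $j$, write $j=k+l$, and separate even and odd $k$. We obtain

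$$
|x|^{-\delta}|v|\le C\sum_{l\ge0}2^{-l\delta/n}(W_{l,0}+W_{l,1}),
\qquad
W_{l,i}=\sum_{k\in i+2\mathbb Z}2^{k(1-\delta)/n}m_{k+l,k}\,\chi_{E_{k+l,k}} .
$$

Fix $l$ and $i$. The sets $E_{k+l,k}$, $k\in i+2\mathbb Z$, lie in disjoint annuli. By (A), the function

$$h=\sum_{k\in i+2\mathbb Z}m_{k+l,k}\,\chi_{I_k}$$

satisfies $\|h\|_{\overline X}\le\|G\|_X$. For $k\in i+2\mathbb Z$ and $t\in I_{k-1}$,

$$
H_{a,b}h(t)\ge t^{-b/n}m_{k+l,k}\int_{I_k}s^{(a+1)/n-1}\,ds\ge C^{-1}2^{k(1-\delta)/n}m_{k+l,k}.
$$

Split each $E_{k+l,k}$ into two sets of measure at most $2^k=|I_{k-1}|$. This writes $W_{l,i}$ as a sum of two functions, each with distribution function at most that of $CH_{a,b}h$. Hence

$$\|W_{l,i}\|_Y\le C\,\|H_{a,b}\|\,\|G\|_X$$

uniformly in $l$ and $i$. Since $\delta>0$, the series $\sum_{l\ge0}2^{-l\delta/n}$ converges, and (8) follows.

### The case $a=b$

Since $a<0$, formula (6) gives $\|H_{a,a}\|\le\|H_{0,0}\|$. If $\|H_{0,0}\|<\infty$, then (4) and (5) prove (1).

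For the converse, suppose that (1) holds, for the moment with arbitrary real $a,b$. Apply it to $f(\cdot-Re_1)$. For large $R$, the support of this function lies in $\{R/2\le|x|\le2R\}$, so

$$
\|f\|_Y\le2^{|a|+|b|}K\,R^{\,b-a}\,\|\nabla f\|_X . \tag{9}
$$

Letting $R\to\infty$ rules out $a>b$. When $a=b$, (9) is the unweighted Sobolev inequality, and Theorem 1 gives $\|H_{0,0}\|<\infty$.

Finally, take $X=L^n$ and $Y=L^\infty$. For $a<0$, Hölder's inequality gives

$$
H_{a,a}h(t)\le t^{-a/n}\Big(\int_t^\infty s^{a/(n-1)-1}\,ds\Big)^{(n-1)/n}\|h\|_n
=\Big(\frac{n-1}{|a|}\Big)^{(n-1)/n}\|h\|_n ,
$$

so $\|H_{a,a}\|<\infty$. On the other hand, $\|H_{0,0}h\|_\infty=\int_0^\infty h(s)s^{1/n-1}\,ds$ for $h\ge0$, and $s^{1/n-1}\notin L^{n/(n-1)}(0,\infty)$. Thus $\|H_{0,0}\|=\infty$, and (1) fails. ∎
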